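\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\pt}{\partial_t}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\title[A sharp criterion for nonlocal JMGT equations]{A necessary and sufficient condition for the uniform well-posedness of nonlocal Jordan--Moore--Gibson--Thompson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonlocal Jordan--Moore--Gibson--Thompson equations model nonlinear sound in media with memory and a small relaxation time $\tau$. We determine which memory kernels admit bounds that are uniform in $\tau$. For Westervelt, Kuznetsov, and Blackstock nonlinearities, uniform well-posedness on $\R^d$ holds if and only if the growth rates of plane waves at constant states are bounded independently of $\tau$. The kernels need not be coercive, monotone, or related to each other. The same condition yields, also on bounded domains, strong convergence as $\tau\searrow0$ for smooth waves of large amplitude generated from rest. The attenuation may vanish together with $\tau$, and for three Compte--Metzler laws we find exactly how fast it may do so. The main step is to construct the test function of the energy method from the symbol of the equation.
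\end{abstract}
\maketitle

\section{Introduction}
Jordan--Moore--Gibson--Thompson (JMGT) equations describe sound of finite amplitude in a fluid whose heat flux responds with a delay $\tau>0$; see \cite{Jordan} and the survey \cite{Survey}. For tissue-like media, Kaltenbacher and Nikoli\'c \cite{KN} proposed the two-kernel model
\begin{equation}\label{JMGT}
\tau^a\fK_1*u_{ttt}+\fa u_{tt}-c^2\fb\Delta u-\tau^ac^2\fK_1*\Delta u_t-\delta\fK_2*\Delta u_{tt}+\mathcal N=f,
\end{equation}
in which $\fa$, $\fb$, and $\mathcal N$ depend on the solution. It contains the fractional equations derived in \cite{KNfrac} from the flux laws of Compte and Metzler \cite{CM}. The passage to the formal limit
\begin{equation}\label{limit}
\fa u_{tt}-c^2\fb\Delta u-\delta\fK_2*\Delta u_{tt}+\mathcal N=f
\end{equation}
requires bounds that do not depend on $\tau$. The basic question is which combinations of kernels and nonlinearities admit such bounds.

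Our answer is stated in terms of plane waves. Linearize \eqref{JMGT} at a constant state and look for solutions $e^{st+i\xi\cdot x}$. We prove that \emph{the nonlinear equation is well-posed uniformly in $\tau$ if and only if the rates $\Re s$ are bounded above, uniformly in $\tau$ and $\xi$ and locally uniformly in the state} (Theorem~\ref{thm:iff}). The kernels are subject only to a growth bound and a non-degeneracy condition, and they may depend on $\tau$ in any way. The criterion also gives strong convergence with a rate, for as long as the limiting solution is smooth and takes stable values (Theorem~\ref{thm:limit}).

Since the proof uses no dissipation, $\delta$ may tend to zero with $\tau$. The limit is then a lossless quasilinear wave equation. For the fractional equations the criterion can be evaluated exactly; see Table~\ref{tab}. Below the threshold, arbitrarily small smooth sources produce solutions whose second derivatives are unbounded as $\tau\searrow0$ (Theorem~\ref{thm:fail}).

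\begin{table}[h]
\begin{tabular}{|l||c|c|c|}\hline
Equation & $\fK_1$ & $\fK_2$ & uniformly well-posed if and only if\\ \hline\hline
fJMGT I & $g_{1-\alpha}$ & $g_\alpha$ & $\delta\gtrsim\tau^{\alpha(3-\alpha)/(1+\alpha)}$\\
fJMGT III & $\delta_0$ & $g_\alpha$ & $\delta\gtrsim\tau^{(3-\alpha)/2}$\\
fJMGT & $g_{1-\alpha}$ & $1$ & $\delta\gtrsim\tau^{2\alpha/(1+\alpha)}$\\ \hline
\end{tabular}
\medskip
\caption{Theorem~\ref{thm:threshold} for the Compte--Metzler laws, as $\tau\searrow0$. Here $0<\alpha<1$, $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, and $\delta_0$ is the Dirac distribution.}\label{tab}
\end{table}

The limit $\tau\searrow0$ for the third-order equation was studied in \cite{KN19,BCL}. For \eqref{JMGT}, the work \cite{KN} obtains weak convergence for small data and fixed $\delta>0$ under two sets of coercivity assumptions, each adapted to particular test functions. Nikoli\'c \cite{Nik} proves convergence rates when $\fK_2=1$, and Meliani \cite{Mel} treats linear equations. The limit $\delta\searrow0$ for the third-order equation with fixed $\tau$ is the subject of \cite{KNinv}. Second-order equations with coercive kernels are analyzed in \cite{KMN1,KMN2}. These works give sufficient conditions. We are not aware of an earlier characterization, or of a result on the joint limit for the nonlinear fractional equations.

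Our setting differs from that of \cite{KN} in one respect. We consider perturbations that vanish for $t\le0$ and are driven by sources that are smooth in time. This problem is meaningful for every memory law, whatever its order. It excludes initial layers, so our results do not contain the results for initial data of finite regularity cited above.

Two of our ideas come from control theory. Convex families of stable polynomials or transfer functions have a common positive real multiplier \cite{ADKKM,RM}, and a causal positive operator stays positive under slowly varying gains \cite{FZ}. Exponentially weighted spaces are used for material laws with a positivity assumption in \cite{Picard}. The principle that linearized stability and consistency imply convergence of smooth nonlinear solutions goes back to Strang \cite{Strang}.

Section~\ref{sec:model} describes the equations and collects tools. Section~\ref{sec:main} proves the criterion and the limit theorem. Section~\ref{sec:joint} treats the joint limit. Two technical proofs are given in the appendices.

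\section{Acoustic equations with general memory}\label{sec:model}
\subsection{The class of equations}
Let $d\le3$. The domain $\Omega$ is $\R^d$, the torus $\mathbb T^d=(\R/2\pi\mathbb Z)^d$, or a smooth bounded domain with homogeneous Dirichlet conditions. We study
\begin{equation}\label{eq}
A_\tau(\pt)u-B_\tau(\pt)\Delta u+N(u)=f,\qquad \tau\in(0,\bar\tau],
\end{equation}
where $A_\tau(\pt)$ multiplies the Laplace transform by $A_\tau(s)$, and
\[
N(u)=2k_1p\,u_{tt}+2k_2c^2p\,\Delta u+\mathcal N,\qquad k_1,k_2,k_3\in\R .
\]
Following \cite{KN}, we allow two types of nonlinearity:
\begin{itemize}
\item Kuznetsov--Blackstock type (KB): $p=u_t$, $v=\nabla u$, $\mathcal N=2k_3\nabla u\cdot\nabla u_t$;
\item Westervelt--Blackstock type (WB): $p=u$, $v=0$, $\mathcal N=2k_3u_t^2$.
\end{itemize}
We call $(p,v)$ the \emph{state} of $u$. The Westervelt and Kuznetsov equations have $k_2=0$, and the Blackstock equation has $k_1=0$. Equation \eqref{JMGT} corresponds to $\fa=1+2k_1p$, $\fb=1-2k_2p$, and
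\begin{equation}\label{AB}
A_\tau=s^2\big(1+\tau^as\hat\fK_1(s)\big),\qquad B_\tau=c^2\big(1+\tau^as\hat\fK_1(s)\big)+\delta s^2\hat\fK_2(s).
\end{equation}

\subsection{Regularity of the symbols}
We do not require the form \eqref{AB}. Throughout, we assume that there are $\sigma_0\ge1$ and an integer $M\ge2$, independent of $\tau$, with the following properties.
\begin{itemize}
\item[(H1)] $A_\tau$ and $B_\tau$ are holomorphic for $\Re s>\sigma_0$ and real for real $s$, and $|A_\tau|+|B_\tau|\le M|s|^M$.
\item[(H2)] There are arbitrarily large real $s$ with $\inf_\tau|A_\tau(s)B_\tau(s)|>0$.
\item[(H3)] If $k_1=0$, then $|A_\tau(s)|\ge|s|^2/M$ for $\Re s>\sigma_0$.
\end{itemize}
By (H1), each of $A_\tau(\pt)$ and $B_\tau(\pt)$ equals $\pt^{M+2}$ followed by convolution with a function that vanishes for $t<0$ and is bounded by $Ce^{(\sigma_0+1)t}$. In particular, these operators are causal.

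\subsection{Notation}
The constants $C,\kappa>0$ and those hidden in $\lesssim$ never depend on $\tau$. We set
\[
H=L^2(\Omega)\cap L^\infty(\Omega),\qquad V=\{\varphi\in H^1_0(\Omega):(1-\Delta)\varphi\in H\},\qquad\|\varphi\|_V=\|(1-\Delta)\varphi\|_H .
\]
The Gaussian bounds for the heat kernel and its gradient \cite[Ch.~IV]{LSU} imply that the Green function of $1-\Delta$ satisfies
\begin{equation}\label{green}
|G(x,y)|+|\nabla_xG(x,y)|\le G_0(x-y),\qquad G_0\in L^1\cap L^{4/3}.
\end{equation}
Thus $\|\varphi\|_V$ controls $\varphi$, $\nabla\varphi$, and $\Delta\varphi$ in $H$.

Let $\cU_T$ and $\cF_T$ be the spaces of $C^\infty$ functions on $(-\infty,T]$, with values in $V$ and $H$ respectively, that vanish for $t\le0$. Their norms are
\[
|u|_k=\max_{j\le k}\sup_{t\le T}\|\pt^ju(t)\|_V,\qquad \|f\|_k=\max_{j\le k}\sup_{t\le T}\|\pt^jf(t)\|_H .
\]
They satisfy the Landau--Kolmogorov interpolation inequalities with constants independent of $T$. We write $\langle\cdot,\cdot\rangle_\gamma$ and $\|\cdot\|_\gamma$ for the scalar product and norm of $L^2(\R,e^{-2\gamma t}dt)$, with integration over $\Omega$ where appropriate. The corresponding Sobolev spaces are $H^k_\gamma$. On these spaces, $Z(\pt)$ multiplies the Laplace transform by $Z(s)$ on the line $\Re s=\gamma$.

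\subsection{Strategy}
A \emph{background} is either a function $\bar u\in\cU_T$ or, when $\Omega=\R^d$, a function with constant state, namely $\bar u=pt+v\cdot x$ in case (KB) and $\bar u=p$ in case (WB). We solve
\begin{equation}\label{pert}
A_\tau(\pt)w-B_\tau(\pt)\Delta w+N(\bar u+w)-N(\bar u)=F,\qquad w\in\cU_T,
\end{equation}
for small $F\in\cF_T$, uniformly in $\tau$. The singular limit then follows by taking the limiting solution as background. To estimate the linearization, we apply an operator $Y_\tau(\pt)$ to it and test with $w$. A suitable $Y_\tau$ will be obtained from the plane wave condition alone.

\subsection{Auxiliary results}
We call a matrix function $Z$ \emph{positive} on $\Re s>\sigma$ if it is holomorphic there and $\Re Z=\frac12(Z+Z^*)\ge0$. By the Herglotz representation \cite{GT}, the kernel $(Z(s)+Z(z)^*)/(s+\bar z-2\sigma)$ is then positive semidefinite. Hence, for all vectors $e,e'$,
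\begin{equation}\label{pick}
|e^*(Z(s)+Z(z)^*)e'|^2\le\frac{|s+\bar z-2\sigma|^2}{(\Re s-\sigma)(\Re z-\sigma)}\,\big(e^*\Re Z(s)e\big)\big(e'^*\Re Z(z)e'\big).
\end{equation}
In particular, $Z$ grows at most quadratically on vertical lines. If $Z$ is scalar and real on the real axis, the choice $z=\bar s$ gives
\begin{equation}\label{sector}
(\Re s-\sigma)|Z(s)|\le|s-\sigma|\Re Z(s).
\end{equation}
We put $\|y\|_Z^2=\Re\langle Z(\pt)y,y\rangle_\gamma\ge0$. Part (b) of the next lemma is the idea of Freedman and Zames \cite{FZ}.

\begin{lemma}\label{lem:gain}
Let $Z$ be positive on $\Re s>\sigma\ge1$, and let $\gamma\ge2\sigma$. Let $y\in C_c^\infty(\R)$, and let $\theta$ be a smooth real function of $t$.
\begin{itemize}
\item[(a)] If $Z$ is scalar, then $\|\theta y\|_Z\le(\|\theta\|_\infty+\|\theta'\|_\infty)\|y\|_Z$.
\item[(b)] If $0<\theta\le1$ and $|\theta'|\le\gamma\theta/2$, then $\Re\langle Z(\pt)(\theta y),y\rangle_\gamma\ge\frac12\|\theta y\|_Z^2$.
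\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma'=\gamma-\sigma$, so that $\gamma'\ge\gamma/2\ge1$.

(a) The Poisson representation of $\Re Z$ provides a number $m\ge0$ and a measure $\nu\ge0$ such that
\[
\|y\|_Z^2=m\gamma'\|y\|_\gamma^2+\gamma'\int_\R\|R_\omega y\|_\gamma^2\,d\nu(\omega),\qquad R_\omega=(\pt-\sigma-i\omega)^{-1}.
\]
Now use $R_\omega(\theta y)=\theta R_\omega y-R_\omega(\theta'R_\omega y)$ and $\|R_\omega\|\le1$.

(b) The functions $Z(1+\epsilon Z)^{-1}$ are bounded and positive. They are dominated by $|Z|$ and converge to $Z$ as $\epsilon\searrow0$. We may therefore assume that $Z$ is bounded. Set
\[
E(t)=\Re\int_{-\infty}^te^{-2\sigma t'}Z(\pt)(\theta y)\cdot\overline{\theta y}\,dt'.
\]
By causality, $E(t)$ does not change if $\theta y$ is replaced by zero after time $t$. Plancherel's theorem thus gives $E\ge0$. Integrating by parts, we obtain
\[
\Re\langle Z(\pt)(\theta y),y\rangle_\gamma=\int_\R\frac{e^{-2\gamma't}}{\theta}\Big(2\gamma'+\frac{\theta'}\theta\Big)E\,dt\ge\gamma'\int_\R e^{-2\gamma't}E\,dt=\tfrac12\|\theta y\|_Z^2.\qedhere
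\]
\end{proof}

\section{Testing with a multiplier built from the symbol}\label{sec:main}
\noindent\emph{The assumption of this section.} Fix an open interval $I_0\ni0$ and $R_0\in(0,\infty]$. We consider states in $\cO=I_0\times\{|v|<R_0\}$, with $v=0$ throughout in case (WB). The symbol with frozen coefficients is
\[
P_\tau(s,\xi;p,p',v)=A_\tau(s)+2k_1ps^2+\big(B_\tau(s)-2k_2c^2p'\big)|\xi|^2+2ik_3s\,v\cdot\xi .
\]
\begin{itemize}
\item[(S)] For every compact interval $I\subset I_0$ and every $R'<R_0$ there is $\sigma\ge\sigma_0$ such that $P_\tau\ne0$ for all $\tau$, $\Re s>\sigma$, $\xi\in\R^d$, $p,p'\in I$, and $|v|\le R'$.
\end{itemize}
If $k_1k_2=0$, it is equivalent to require this for $p=p'$ only. In that case (S) is the plane wave condition from the introduction.

\subsection{How to verify the stability assumption}
Write $\fa=1+2k_1p$ and $\fb=1-2k_2p'$. Consider first the second-order equations with $A_\tau=s^2$ and $B_\tau=c^2+s\hat\fK_\tau$, where $\Re\hat\fK_\tau\ge0$. Here $\Re(P_\tau/s)>0$, so (S) holds on $\{\fa>0,\ \fb>0\}$.

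For \eqref{JMGT} with fixed $\delta$, no relation between the two kernels is needed. The next result covers the third-order equation and all equations in Table~\ref{tab}.

\begin{proposition}
Fix $\delta>0$. For $\Re s>1$, let $\hat\fK_1$ and $\hat\fK_2$ be bounded and satisfy $\Re(s\hat\fK_1)\ge0$, $\Re\hat\fK_2\ge0$, and $|s\hat\fK_2|\ge\kappa_0>0$. If $\bar\tau$ is small, then \eqref{AB} satisfies \textup{(H1)--(H3)}, and \textup{(S)} holds on $\{\fa>0\}$.
\end{proposition}
\begin{proof}
Properties (H1)--(H3) are immediate. Let $\lambda=|\xi|^2$ and $\gamma=\Re s\ge2$. We have
\begin{equation}\label{split}
P_\tau=(\fa+\tau^as\hat\fK_1)(s^2+c^2\lambda)+\delta\lambda s^2\hat\fK_2+O(\lambda+|s|\sqrt\lambda).
\end{equation}
If $16c^2\lambda\ge|s|^2$, the second term has modulus at least $\delta\kappa_0\lambda|s|$. The remaining terms are bounded by $\lambda(C+17c^2\tau^a|s|\sup|\hat\fK_1|)$. Hence $P_\tau\neq0$ for small $\bar\tau$ and large $\gamma$.

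Otherwise, $h=1+c^2\lambda/s^2$ satisfies $|h-1|\le1/16$ and $|\Im h|\le\gamma/(8|s|)$. By \eqref{sector}, $\gamma|\hat\fK_2|\le2|s|\Re\hat\fK_2$. It follows that $\Re(\hat\fK_2/h)\ge\frac12\Re\hat\fK_2\ge\kappa_0\gamma/(4|s|^2)$. For large $\gamma$ we conclude that
\[
\Re\frac{P_\tau}{s^2h}\ge\fa+\Big(\frac{\delta\kappa_0\gamma}4-C\Big)\frac\lambda{|s|^2}-C\frac{\sqrt\lambda}{|s|}>0.\qedhere
\]
\end{proof}

\subsection{Construction of the multiplier}
Assume (S). Fix $I$ with $0$ in its interior and $R'>0$, and let $\sigma$ be as in (S). We drop the index $\tau$. The coefficients $q=(b_1,b_2,U)=(2k_1p,-2k_2c^2p',2k_3v)$ range over a box
\[
Q=J_1\times J_2\times\{|U|\le R\}.
\]
Each factor is either $\{0\}$ or a neighborhood of $0$. We denote the relative interior of $Q$ by $Q^\circ$. Fix a real $s_*>\sigma$ as in (H2).

\begin{lemma}\label{lem:Y}
There is a holomorphic function $Y$ on $\Re s>\sigma$ that has no zeros, is real on the real axis, satisfies $|Y(s_*)|=1$, and makes
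\[
Z_q(s)=Y(s)\begin{pmatrix}A(s)+b_1s^2&\frac12sU^T\\[2pt]-\frac12sU&(B(s)+b_2)\,\mathrm{Id}\end{pmatrix}
\]
positive for every $q\in Q$.
\end{lemma}
\begin{proof}
As functions of $s$, the frozen symbols form the set
\[
\mathcal C=\{A+b_1s^2+\lambda B+y+izs:\ b_1\in J_1,\ \lambda\ge0,\ y\in\lambda J_2,\ z\in\R,\ z^2\le R^2\lambda\}.
\]
This set is convex, and by (S) its members have no zeros. For $P\in\mathcal C$, the number $\Re P(s_*)$ is the value at $s_*$ of the member obtained by setting $z=0$. It is therefore nonzero, and by convexity its sign does not depend on $P$. We absorb this sign into $Y$ and assume it to be positive.

Let $h_P$ be the harmonic branch of $\arg P$ with $|h_P(s_*)|<\pi/2$. If $|h_P-h_{P'}|=\pi$ at some point, then a convex combination of $P$ and $P'$ vanishes there. Consequently $|h_P-h_{P'}|<\pi$ on the whole half-plane. The family $(h_P)$ is thus locally bounded and hence equicontinuous, and
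\[
\underline h:=\sup_Ph_P-\frac\pi2\ \le\ \inf_Ph_P+\frac\pi2=:\overline h .
\]
Both functions are continuous, $\underline h$ is subharmonic, and $\overline h$ is superharmonic.

Exhaust the half-plane by discs and solve the Dirichlet problem on each disc with boundary values $\underline h$. By the maximum principle, the solutions lie between $\underline h$ and $\overline h$. A subsequence converges to a harmonic function $h$ with $\underline h\le h\le\overline h$. The symmetry $z\mapsto-z$ of $\mathcal C$ gives $\underline h(\bar s)=-\overline h(s)$. We may therefore replace $h$ by $\frac12(h(s)-h(\bar s))$, which vanishes on the real axis.

Let $Y=e^{-\Psi}$, where $\Psi$ is holomorphic with $\Im\Psi=h$ and $\Psi(s_*)=0$. Then $\Re(YP)\ge0$ for all $P\in\mathcal C$. For $W=(w,\zeta)\in\mathbb C^{1+d}$ we have
\[
W^*Z_qW=Y\big[(A+b_1s^2)|w|^2+(B+b_2)|\zeta|^2+is\Im(\bar w\,U\cdot\zeta)\big].
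\]
If $w\ne0$, the bracket belongs to $|w|^2\mathcal C$. The case $w=0$ follows by continuity.
\end{proof}

The energy will be measured with the weights $\mu_0=\Re(YA)$ and $\mu_1=\Re(YB)$. Since $Z_q$ is affine in $q$, for each $q\in Q^\circ$ there is $\kappa>0$ such that
\begin{equation}\label{inner}
\Re Z_q\ge\kappa\Re Z_0=\kappa\operatorname{diag}(\mu_0,\mu_1\mathrm{Id}).
\end{equation}
We have no formula for these weights. Nevertheless, they always dominate the lower-order terms, as the next lemma will imply.

\begin{lemma}\label{lem:weights}
For $\Re s=\gamma\ge2\sigma$, with constants independent of $\gamma$,
\begin{equation}\label{w1}
\gamma|s|^{-2}\lesssim\mu_0,\,\mu_1\lesssim|s|^2,\qquad\gamma|sY|\lesssim\mu_0 .
\end{equation}
If $J_2\ne\{0\}$ or $R>0$, then also
\begin{equation}\label{w2}
\gamma|Y|\lesssim|s|\mu_1,\qquad\gamma|Y|\lesssim\sqrt{\mu_0\mu_1}.
\end{equation}
\end{lemma}
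\begin{proof}
By (H1) and (H2), the numbers $\mu_j(s_*)$ are bounded above and away from zero. Inequality \eqref{pick} with $z=s_*$ gives $(1+\mu_j)^2\lesssim|s|^2\gamma^{-1}\mu_j$, which proves the first claim.

If $J_1\supset[-\rho,\rho]$ with $\rho>0$, we apply \eqref{sector} to $Y(A\pm\rho s^2)$ and add the two inequalities. This gives $\gamma\rho|s^2Y|\le2|s|\mu_0$. If $J_1=\{0\}$, we apply \eqref{sector} to $YA$ and use (H3). Thus \eqref{w1} holds.

If $J_2\neq\{0\}$, the same argument for $Y(B\pm\rho)$ gives the first bound in \eqref{w2}. If $R>0$, we use \eqref{pick} for $Z_q$ with $b_1=b_2=0$, $U=(R,0,\dots,0)$, and $z=s_*$. We take $e$ to be the second and $e'$ the first coordinate vector, and find
\[
|sY(s)-s_*Y(s_*)|^2\lesssim|s|^2\gamma^{-1}\mu_1 .
\]
Since $1\lesssim|s|^2\gamma^{-1}\mu_1$, we get $|sY|\le1+|sY|^2\lesssim|s|^2\gamma^{-1}\mu_1$, which is the same bound. Multiplying it by the last bound in \eqref{w1} completes the proof.
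\end{proof}

\subsection{Well-posedness of the linearized problem}
Consider
\[
Lw=A(\pt)w+b_1w_{tt}-(B(\pt)+b_2)\Delta w+U\cdot\nabla w_t+c_0w+c_1w_t+c_2\cdot\nabla w
\]
with real coefficients on $\Omega\times(-\infty,T]$. If $J_2=\{0\}$ and $R=0$, we require $c_2=0$. Let $\Lambda_k$ be the largest $L^\infty$ norm of a time derivative of order at most $k$ of one of the functions $b_1,b_2,U,\nabla b_2,\div U,c_0,c_1,c_2$. We assume that every $\Lambda_k$ is finite.

\begin{proposition}\label{prop:lin}
Assume \textup{(S)}. Let $q=(b_1,b_2,U)$ take values in a compact set $K\subset Q^\circ$, and let $\Lambda_3\le\bar\Lambda$. For every $F\in\cF_T$, the equation $Lw=F$ has a unique solution $w\in\cU_T$, and
\begin{equation}\label{tame}
|w|_k\le C_ke^{\gamma_kT}\big(\|F\|_{k+n}+\Lambda_{k+n}\|F\|_0\big),\qquad k\ge0 .
\end{equation}
The integer $n$ depends only on $M$. The constants $C_k$ and $\gamma_k$ are independent of $\tau$ and $T$, and depend on the coefficients only through $K$ and $\bar\Lambda$.
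\end{proposition}
\begin{proof}
We extend $F$ and the coefficients to $t\in\R$ by Seeley's operator \cite{Seeley}, which is linear and bounded in every $C^k$ norm, and we cut them off shortly after $T$. As $Q^\circ$ is convex and contains $0$, the hypotheses persist with enlarged $K$ and $\bar\Lambda$. Hidden constants below do not depend on $\gamma\ge2\sigma$. Define
\[
\|w\|_X^2=\int_\Omega\big(\|w\|_{YA}^2+\|\nabla w\|_{YB}^2\big)dx,\qquad\|F\|_*=\sup_{z}\frac{|\langle Y(\pt)F,z\rangle_\gamma|}{\|z\|_X},
\]
where $z$ ranges over $\mathcal D=C_c^\infty(\R;H^1_0(\Omega))$. By \eqref{w1},
\begin{equation}\label{compare}
\|w\|_{\gamma,H^1}\lesssim\|w_t\|_X,\qquad\|F\|_*\lesssim\|F_{tt}\|_{\gamma,H^{-1}} .
\end{equation}
In the first three steps we take $w\in\mathcal D$.

\smallskip\noindent\emph{Lower-order terms.} Let $\phi(x,t)$ and its first two time derivatives be bounded by $1$. Write $\phi w_t=(\phi w)_t-\phi_tw$. Plancherel's theorem, \eqref{w1}, and Lemma~\ref{lem:gain}(a) give
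\begin{equation}\label{low1}
\|\phi w\|_*+\|\phi w_t\|_*\lesssim\gamma^{-1}\|w\|_X .
\end{equation}
If $J_2\ne\{0\}$ or $R>0$, then \eqref{w2} gives in the same way
\begin{equation}\label{low2}
\|\phi\,\partial_{x_i}w\|_*\lesssim\gamma^{-1}\|w\|_X,\qquad\|\div(\phi\nabla w)\|_*\lesssim\gamma^{-1}\|w_t\|_X .
\end{equation}
In the remaining case $b_2$, $U$, and $c_2$ vanish, and \eqref{low2} is not needed.

\smallskip\noindent\emph{Coercivity.} Choose finitely many points $q_j\in Q^\circ$ whose convex hull contains $K$ in its interior relative to $Q$. Near $K$ there are smooth functions $\theta_j>0$ with $\sum\theta_j(q)=1$ and $\sum\theta_j(q)q_j=q$. Indeed, affine functions with these properties exist near each point, and a partition of unity joins them. We evaluate the $\theta_j$ at $q(x,t)$ and set $W=(w,\nabla w)$. Since $Z_q$ is affine in $q$, integration by parts in $x$ gives
\[
\sum_j\langle Z_{q_j}(\pt)(\theta_jW),W\rangle_\gamma=\langle Y(\pt)\tilde Lw,w\rangle_\gamma,
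\]
where
\[
\tilde Lw=A(\pt)w+(b_1w)_{tt}-\div\big((B(\pt)+b_2)\nabla w\big)+\tfrac12\big(U\cdot\nabla w+\div(Uw)\big)_t .
\]
For large $\gamma$, Lemma~\ref{lem:gain}(b) applies at almost every $x$. Together with \eqref{inner}, it yields
\[
\Re\langle Y(\pt)\tilde Lw,w\rangle_\gamma\gtrsim\int_\Omega\big(\|\theta_1w\|_{YA}^2+\|\theta_1\nabla w\|^2_{YB}\big)dx\gtrsim\|w\|_X^2 .
\]
The last step is Lemma~\ref{lem:gain}(a) with $\theta=1/\theta_1$. The operator $L-\tilde L$ is of first order, so $\|(L-\tilde L)w\|_*\lesssim\gamma^{-1}\Lambda_3\|w\|_X$ by \eqref{low1} and \eqref{low2}. Hence $\Re\langle Y(\pt)Lw,w\rangle_\gamma\gtrsim\|w\|_X^2$ for large $\gamma$.

\smallskip\noindent\emph{Time derivatives.} For $j\ge1$, let $L^{(j)}$ be the differential operator obtained by differentiating the variable coefficients of $L$ exactly $j$ times in $t$. By \eqref{low1} and \eqref{low2},
\[
\|L^{(j)}w\|_*\lesssim\gamma^{-1}\Lambda_{j+2}\|w_t\|_X .
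\]
Put $e_k=\|\pt^kw\|_X$ and $\ell_i=1+\Lambda_{i+3}$. In the Leibniz formula for $\pt^kLw$, the term with $j=1$ can be absorbed once $\gamma\ge\gamma_k$. Here $\gamma_k$ increases with $k$ and depends on the coefficients only through $K$ and $\bar\Lambda$. We arrive at
\begin{equation}\label{coercive}
\Re\langle Y(\pt)\pt^kLw,\pt^kw\rangle_\gamma\ge\kappa e_k^2-C_ke_k\sum_{i=1}^{k-1}\ell_ie_{k-i}.
\end{equation}
For a nonnegative sequence $y$, write $(\ell\star y)_k=\sum_{i=0}^k\ell_iy_{k-i}$. Interpolation gives $\ell_i\ell_j\lesssim\ell_{i+j}$, so $\ell\star\ell\star y\lesssim\ell\star y$. Induction in \eqref{coercive} shows that $e_k\lesssim\sum_{i\le k}\ell_i\|\pt^{k-i}Lw\|_*$. With \eqref{compare} we obtain
\begin{equation}\label{apriori}
\|\pt^kw\|_{\gamma,H^1}\lesssim\sum_{i=0}^{k+3}\ell_i\|\pt^{k+3-i}Lw\|_{\gamma,H^{-1}},\qquad\gamma\ge\gamma_{k+1}.
\end{equation}
By density, this holds for $w\in H^m_\gamma(\R;H_0^1)$ whenever $m\ge k+M+3$.

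\smallskip\noindent\emph{Existence and uniqueness.} Appendix~\ref{app:A} deduces the following from \eqref{coercive} and \eqref{apriori}. Suppose that $F\in H^m_\gamma(\R;L^2)$ for all $m$ and all $\gamma>\sigma_0$. Then there is a unique solution of $Lw=F$ that belongs, for each $m$, to $H_\gamma^m(\R;H^1_0)$ for all $\gamma>\gamma_{m'}$, where $m'$ depends only on $m$ and $M$. If $F=0$ for $t\le t_0$, then $w=0$ for $t\le t_0$.

If $w\in\cU_T$ satisfies $Lw=0$, we apply this statement with $t_0=T$ to a compactly supported extension of $w$. This proves uniqueness in $\cU_T$.

\smallskip\noindent\emph{Regularity in space.} Let $w$ be the solution for the given $F$, and set
\[
y_k(x)=\|\pt^kw(x,\cdot)\|_\gamma+\|\pt^k\nabla w(x,\cdot)\|_\gamma+\|\pt^kF(x,\cdot)\|_\gamma .
\]
The equation reads $(B(\pt)+b_2)\Delta w=h$, where $\|\pt^kh(x,\cdot)\|_\gamma\lesssim(\ell\star y(x))_{k+M}$.

For fixed $x$, the preceding steps also apply to the operator $B(\pt)+b_2(x,\cdot)$ on functions of $t$ alone. One uses the lower right entry of $Z_q$, the norm $\|\cdot\|_{YB}$, and the first bound in \eqref{w2}. This operator therefore has an inverse $S_x$ obeying the scalar version of \eqref{apriori}. The identity $S_x-S_{x'}=S_x(b_2(x')-b_2(x))S_{x'}$ shows that $S_x:H_\gamma^{k+6}\to H_\gamma^k$ is locally Lipschitz in $x$.

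The field $\mathbf z=(B(\pt)+b_2)\nabla w$ satisfies $\div\mathbf z=h+\nabla b_2\cdot\nabla w$ and $\nabla w=S_x\mathbf z$. The product rule gives $\Delta w=S_x(\div\mathbf z-\nabla b_2\cdot\nabla w)=S_xh$. Hence
\begin{equation}\label{lap}
\|\pt^k\Delta w(x,\cdot)\|_\gamma\lesssim(\ell\star y(x))_{k+M+3}.
\end{equation}
By \eqref{green} and Minkowski's inequality,
\[
y_k(x)\lesssim\int_\Omega G_0(x-x')(\ell\star y(x'))_{k+M+3}\,dx'+\|\pt^kF(x,\cdot)\|_\gamma .
\]
Estimate \eqref{apriori} bounds $y_k$ in $L^2(\Omega)$. Since $G_0\in L^{4/3}$, Young's inequality then bounds $y_k$ in $L^4(\Omega)$, and a second application bounds it in $L^\infty(\Omega)$. We insert these bounds into \eqref{lap} and use the Sobolev embedding in time. For a fixed $n$ and $\gamma$ large in terms of $k$, $K$, and $\bar\Lambda$, the result is
\[
|w|_k\lesssim e^{\gamma T}\sum_{i=0}^{k+n}\ell_i\|F\|_{k+n-i}.
\]
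Interpolation gives \eqref{tame} after enlarging $n$ and $\gamma_k$.
\end{proof}

\subsection{Uniform well-posedness and its characterization}
\begin{theorem}\label{thm:wp}
Assume \textup{(S)}. Let $T>0$, and let $\bar u$ be a background whose states lie in a compact set $K\subset\cO$. There are an integer $n_0=n_0(M)$ and constants $r,C_k,C,\gamma>0$, independent of $\tau$, with the following property. If $F\in\cF_T$ and $\|F\|_{n_0}\le r$, then \eqref{pert} has exactly one solution $w\in\cU_T$. It satisfies $|w|_k\le C_k\|F\|_{2k+n_0}$ for all $k$, and
\begin{equation}\label{uwp}
|w|_0\le Ce^{\gamma T}\|F\|_{n_0}.
\end{equation}
If $\bar u$ has constant state, then the constants depend on $\bar u$ only through $K$, the radius $r$ is nonincreasing in $T$, and $C$ and $\gamma$ do not depend on $T$.
\end{theorem}
The proof combines Proposition~\ref{prop:lin} with a Nash--Moser iteration and is given in Appendix~\ref{app:B}.

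Let $\Omega=\R^d$. We say that \eqref{eq} is \emph{uniformly well-posed on $\cO$} if for every compact $K\subset\cO$ there are $C,\gamma,n_0$, and for every $T>0$ there is $r>0$, such that the following holds. For all $\tau$, all backgrounds with constant state in $K$, and all $F\in\cF_T$ with $\|F\|_{n_0}\le r$, problem \eqref{pert} has exactly one solution, and this solution satisfies \eqref{uwp}. As in \cite{KN}, the admissible size of the data may depend on $T$ but not on $\tau$.

\begin{theorem}\label{thm:iff}
Let $\Omega=\R^d$ and $k_1k_2=0$. Then \eqref{eq} is uniformly well-posed on $\cO$ if and only if \textup{(S)} holds. If $k_1k_2\ne0$, then \textup{(S)} is sufficient, and \textup{(S)} restricted to $p=p'$ is necessary.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:wp}. For necessity, fix $\tau$ and a state $(p,v)\in K$. The linearization $L$ at this state has constant coefficients and the symbol $P(s,\xi)=P_\tau(s,\xi;p,p,v)$. For any $w\in\cU_T$, the function $\epsilon w$ solves \eqref{pert} with $F=\epsilon Lw+\epsilon^2N(w)$. By uniqueness, \eqref{uwp} applies to it when $\epsilon$ is small. Letting $\epsilon\to0$ gives $|w|_0\le Ce^{\gamma T}\|Lw\|_{n_0}$. Up to a factor $2$, the same holds for complex $w$.

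Suppose that $P(s,\xi)=0$ and $\Re s>\sigma_0+1$. Let $\chi$ be smooth with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Let $\psi\in C_c^\infty(\R^d)$ be nonzero. We take
\[
w=\chi(t)e^{st+i\xi\cdot x}\rho^{d/2}\psi(\rho x)
\]
and let $\rho\to0$ with $T\ge1$ fixed. The terms of $Lw$ that contain derivatives of $\psi$ tend to zero. The remaining term carries the factor
\[
P(\pt,\xi)(\chi e^{st})=P(\pt,\xi)\big((\chi-1)e^{st}\big),
\]
which is $O(e^{(\sigma_0+1)t})$ together with its derivatives. Thus $e^{T\Re s}\le C'e^{(\gamma+\sigma_0+1)T}$, where $C'$ may depend on $\tau,s,\xi$ but not on $T$. It follows that $\Re s\le\gamma+\sigma_0+1$, and this bound depends only on $K$.
\end{proof}

\subsection{Strong singular limit}
Suppose that $A_\tau\to A_0$ and $B_\tau\to B_0$ pointwise as $\tau\searrow0$. By (H1) and Vitali's theorem,
\[
d_\tau:=\sup_{\Re s=\sigma_0+1}|s|^{-M-1}\big(|A_\tau-A_0|+|B_\tau-B_0|\big)\longrightarrow0 .
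\]
For \eqref{AB} with fixed kernels and $\delta=\delta(\tau)\to\delta(0)\ge0$, the limiting equation is \eqref{limit}, and $d_\tau\lesssim\tau^a+|\delta(\tau)-\delta(0)|$.

\begin{theorem}\label{thm:limit}
Assume \textup{(S)} and let $f\in\cF_T$. Let $u^0\in\cU_T$ solve \eqref{eq} with $\tau=0$, with states in a compact subset of $\cO$. Then for all sufficiently small $\tau$, equation \eqref{eq} has a unique solution $u^\tau\in\cU_T$, and
\[
|u^\tau-u^0|_k\le C_kd_\tau\qquad\text{for every }k .
\]
Such a solution $u^0$ exists for every $f$ after shortening the time interval, and on any given interval if $\|f\|_{n_0}$ is small enough.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:wp} with $\bar u=u^0$ and
\[
F=(A_0-A_\tau)(\pt)u^0-(B_0-B_\tau)(\pt)\Delta u^0,\qquad\|F\|_k\le C_kd_\tau .
\]
This proves the first statement.

For the second, \eqref{inner} applied to the vector $(1,i\xi)$ gives $|P_\tau(s_*,\xi)|\ge\kappa\mu_0(s_*)\gtrsim1$ for each $q\in Q^\circ$. Thus $P_0(\cdot,\xi)$ is not identically zero, and by Hurwitz's theorem it has no zeros in $\Re s>\sigma$. So (S) and (H1)--(H3) also hold for $\tau=0$, and Theorem~\ref{thm:wp} applies with $\bar u=0$. Finally, all time derivatives of $f$ vanish at $t=0$, so $\|f\|_{n_0}$ is small on short intervals.
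\end{proof}

\section{Vanishing relaxation time with vanishing attenuation}\label{sec:joint}
We now take $\fK_1=g_{1-a}$ and $\fK_2=g_{2-\beta}$, where $0<a\le1$, $a<\beta<2$, and $g_0=\delta_0$. The rows of Table~\ref{tab} correspond to $(a,\beta)=(\alpha,2-\alpha)$, $(1,2-\alpha)$, and $(\alpha,1)$. Let $\delta=\delta(\tau)$ be positive and bounded, and put $\varepsilon=\tau^a$. Then (H1)--(H3) hold, and
\[
P_\tau=s^2(\fa+\varepsilon s^a)+|\xi|^2(c^2\fb+c^2\varepsilon s^a+\delta s^\beta)+isU\cdot\xi .
\]
Define
\[
\eta_*=\frac{a(1+\beta)}{1+a},\qquad\Sigma=\varepsilon\Big(\frac\varepsilon\delta\Big)^{\frac{1+a}{\beta-a}}=\Big(\frac{\tau^{\eta_*}}\delta\Big)^{\frac{1+a}{\beta-a}}.
\]

\subsection{The threshold}
\begin{lemma}\label{lem:zeros}
\textup{(i)} Let $\fa,\fb$ range over a compact subset of $(0,\infty)$, and let $U$ be bounded. Every zero of $P_\tau$ with $\Re s>0$ satisfies
\[
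|s|\lesssim|\xi|\lesssim|s|,\qquad|s|^{\beta-a}\lesssim\varepsilon/\delta,\qquad\Re s\lesssim\Sigma .
\]
\textup{(ii)} Let $0<\fa<\fb$ and $U=0$. Let $\omega_*=\kappa\min\{(\varepsilon/\delta)^{1/(\beta-a)},1/\tau\}$ with $\kappa>0$ small and fixed. For every $\xi$ with $\omega_*/2\le|\xi|\le\omega_*$, there is a zero with $\Re s\gtrsim\min\{\Sigma,1/\tau\}$.
\end{lemma}
\begin{proof}
(i) By symmetry we may assume $\Im s\ge0$. If $|\xi|\le\kappa|s|$, the decomposition \eqref{split} gives
\[
P_\tau/s^2=(\fa+\varepsilon s^a)(1+O(\kappa))+\delta|\xi|^2s^{\beta-2}.
\]
The arguments of $\fa+\varepsilon s^a$ and $s^{\beta-2}$ differ by at most $(2-\beta+a)\pi/2<\pi$. So there is no such zero if $\kappa$ is small.

The three terms of $c^2\fb+c^2\varepsilon s^a+\delta s^\beta$ have arguments in $[0,\beta\pi/2]$. Their sum therefore has modulus $\gtrsim1+\varepsilon|s|^a$, which forces $|\xi|\lesssim|s|$ at a zero. Finally, $\Re s^{\beta-1}\gtrsim|s|^{\beta-1}$ and $\Re s^{a-1}\ge0$. At a zero we thus have
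\[
0=\Re(P_\tau/s)\ge\fa\Re s-\varepsilon|s|^{1+a}+\kappa\delta|s|^{1+\beta},
\]
and the last two bounds follow.

(ii) Let $\omega=c|\xi|\sqrt{\fb/\fa}$, $y=\varepsilon\omega^a$, and $y'=\delta\omega^\beta$. Then $y=O(\kappa^a)$ and $y'/y=O(\kappa^{\beta-a})$. With $s=i\omega z$, the equation $P_\tau=0$ becomes
\[
z^2\big(1+y(iz)^a/\fa\big)=1+y(iz)^a/\fb+y'(iz)^\beta/(c^2\fb).
\]
The implicit function theorem gives a root $z=1-\frac12yi^a(\fa^{-1}-\fb^{-1})+O(y^2+y')$. For small $\kappa$ it satisfies $\Re s=-\omega\Im z\gtrsim\varepsilon\omega^{1+a}\gtrsim\min\{\Sigma,1/\tau\}$.
\end{proof}

\begin{theorem}\label{thm:threshold}
If $\delta\gtrsim\tau^{\eta_*}$, then \textup{(S)} holds on $\cO=\{\fa>0,\ \fb>0\}$. If in addition $\delta\to0$, the solutions converge to the solution of the lossless equation
\[
\fa u_{tt}-c^2\fb\Delta u+\mathcal N=f
\]
in the sense of Theorem~\ref{thm:limit}, at the rate $\tau^a+\delta$.

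Conversely, if $k_1+k_2\ne0$ and $\liminf_{\tau\searrow0}\delta\tau^{-\eta_*}=0$, then \eqref{JMGT} on $\R^d$ is not uniformly well-posed on any neighborhood of the rest state.
\end{theorem}
\begin{proof}
The first part follows from Lemma~\ref{lem:zeros}(i) and Theorem~\ref{thm:limit}. Since $\fa-\fb=2(k_1+k_2)p$, there are arbitrarily small states with $\fa<\fb$. Lemma~\ref{lem:zeros}(ii) and Theorem~\ref{thm:iff} then give the converse.
\end{proof}

In the first and third Compte--Metzler laws, $\delta$ contains the factor $\tau_\theta^{1-\alpha}$, where $\tau_\theta$ is a second time scale that is kept fixed in \cite{KN}. Suppose instead that $\tau_\theta=\tau$. Then fJMGT III is uniformly well-posed for every $\alpha$, whereas \emph{fJMGT I is uniformly well-posed exactly when $\alpha\ge1/3$}. For fJMGT with $\delta$ proportional to $\tau$, uniform well-posedness fails for every $\alpha<1$.

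\subsection{Loss of uniform bounds below the threshold}
The instability also affects small solutions that start from rest.

\begin{theorem}\label{thm:fail}
Let $\Omega=\mathbb T^d$, and consider type \textup{(KB)} with $k_1\ne0$ and $k_2=0$. Let $\delta=\tau^\eta$ with $\eta>\eta_*$. Fix $T,r>0$ and $k\in\mathbb N$. For all small $\tau$ there is $f^\tau\in\cF_T$ with $\|f^\tau\|_k\le r$ such that \eqref{JMGT} has a unique solution $u^\tau\in\cU_T$, and
\[
|u^\tau_t|+|\nabla u^\tau|\le r,\qquad\|u^\tau_{tt}(T)\|_{L^\infty}\to\infty\quad\text{as }\tau\searrow0 .
\]
\end{theorem}
\begin{proof}
\emph{Choice of a mode.} Fix a small $p_0$ with $k_1p_0<0$. Let $m=\lceil C_1\log(1/\tau)\rceil$ and $\rho=|p_0|/m$. For $0\le j\le m$, let $\Sigma_j$ be the supremum of $\Re s$ over all zeros with $\xi\in\mathbb Z^d$, $v=0$, and $|p-p_0|\le j\rho$. Since $\omega_*\to\infty$, Lemma~\ref{lem:zeros} gives $\tau^{-\kappa}\le\Sigma_0\le\Sigma_m\le\tau^{-C}$. If $C_1$ is large, there is therefore an index $j$ with $\Sigma_{j+1}\le\frac54\Sigma_j$.

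Choose $p$ with $|p-p_0|\le j\rho$ and a zero $(s,\xi)$, $\xi\in\mathbb Z^d$, of the corresponding symbol $P$ such that $\gamma:=\Re s\ge\frac56\Sigma_j$. Then $\Sigma_{j+1}\le\frac32\gamma$, $|s|\le\tau^{-C}$, and $0<|\xi|\lesssim|s|$.

Fix $\xi'\in\mathbb Z^d$. No convex combination of $P_\pm(z)=P(z,\xi')\pm2k_1\rho z^2$ vanishes in $\Re z>\frac32\gamma$. Hence $\varphi=(P_+/P_-)^{1/2}$ and $1/\varphi$ are positive there. For $\Re z\ge2\gamma$, inequality \eqref{sector} yields $\Re z\,|\varphi-1/\varphi|\le4|z|\,|\varphi+1/\varphi|$, that is,
\begin{equation}\label{res}
|P(z,\xi')|\ge\tfrac12|k_1|\rho\,|z|\Re z .
\end{equation}

\smallskip\noindent\emph{An exact growing solution.} The function $pt+w$ solves the homogeneous equation on $(-\infty,T]$ if
\[
P(\pt,-i\nabla)w+\big(k_1w_t^2+k_3|\nabla w|^2\big)_t=0 .
\]
We make the ansatz
\[
w=\sum_{j,l\ge0,\ j+l\ge1}w_{jl}\,e^{(js+l\bar s)(t-T)+i(j-l)\xi\cdot x},\qquad w_{10}=w_{01}>0 .
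\]
By \eqref{res}, the coefficients with $j+l\ge2$ are determined recursively, and $w_{lj}=\overline{w_{jl}}$. The numbers $W_n=n\sum_{j+l=n}|w_{jl}|$ satisfy
\[
W_n\le D\sum_{i=1}^{n-1}W_iW_{n-i}\quad(n\ge2),\qquad D=\frac{C|s|^2}{\rho\gamma}.
\]
Comparison with the Catalan numbers gives $W_n\le(4DW_1)^{n-1}W_1$. We choose $W_1=1/(32D)$. The series then converges with all its derivatives for $t\le T$. Every derivative of $w$ is $O(\tau^{-C}e^{\gamma(t-T)})$, with $C$ depending on the order. Moreover, $|w_t|+|\nabla w|\lesssim W_1|s|\lesssim\rho\to0$, whereas
\[
\|w_{tt}(T)\|_{L^\infty}\ge W_1|s|^2\Big(1-\sum_{n\ge2}n8^{1-n}\Big)\gtrsim\rho\gamma\longrightarrow\infty .
\]

\smallskip\noindent\emph{Starting from rest.} Let $\chi$ be smooth with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge T/2$. Put $u^\tau=\chi(t)(pt+w)$ and define $f^\tau$ by \eqref{eq}. The source that belongs to $\chi(t)pt$ has norm at most $C_{k,T}|p_0|$. The source $f^\tau$ differs from it by
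\[
\big(A_\tau(\pt)-B_\tau(\pt)\Delta\big)\big((\chi-1)w\big)+\big[N(u^\tau)-N(\chi pt)\big]-\big[N(pt+w)-N(pt)\big].
\]
The two brackets cancel for $t\ge T/2$, so this expression involves $w$ only at times $t\le T/2$. It is therefore $O(\tau^{-C}e^{-\gamma T/2})$ in each norm $\|\cdot\|_k$, and tends to zero. For small $|p_0|$ the stated bounds follow.

By Lemma~\ref{lem:zeros}(i), the family consisting of one fixed $\tau$ satisfies (S). Uniqueness thus follows from Theorem~\ref{thm:wp} with $\bar u=u^\tau$ and $F=0$.
\end{proof}

Theorem~\ref{thm:fail} rules out uniform $C^2$ bounds below the threshold. We leave open whether solutions in this regime still converge in weaker norms.

\appendix
\section{Solvability and causality of the linear problem}\label{app:A}
We use Lions' lemma \cite[Ch.~III]{Lions}. Let $\mathcal D$ be a subspace of a Hilbert space $\mathcal H$. Let $\mathcal E$ be a sesquilinear form on $\mathcal H\times\mathcal D$ that is continuous in its first argument and satisfies $\Re\mathcal E(z,z)\ge\kappa\|z\|^2_{\mathcal H}$ on $\mathcal D$. Then every bounded antilinear functional agrees on $\mathcal D$ with $\mathcal E(w,\cdot)$ for some $w\in\mathcal H$.

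Fix $m\ge4(M+4)$ and $\gamma>\gamma_{m+1}$. Let $\mathcal H$ be the space of $H^1_0$-valued functions with finite norm $\|\pt^{m+1}w\|_X$. By \eqref{compare}, it embeds into $H^m_\gamma(\R;H^1_0)$. By \eqref{coercive} and Young's inequality, the form
\[
\mathcal E(w,z)=\sum_{k\le m+1}\epsilon^k\langle Y(\pt)\pt^kLw,\pt^kz\rangle_\gamma
\]
is coercive on $\mathcal D=C_c^\infty(\R;H_0^1)$ if $\epsilon>0$ is small. It is continuous in $w$ because all symbols grow polynomially. We apply the lemma to the functional obtained by replacing $Lw$ with $F$. The resulting $w$ satisfies
\[
\Big(\sum_{k\le m+1}\epsilon^k|s|^{2k}\Big)Y(s)\,\widehat{(Lw-F)}(s)=0\qquad\text{on }\Re s=\gamma .
\]
Since $Y$ has no zeros, $Lw=F$. By \eqref{apriori}, this is the only solution in $H^m_\gamma(\R;H^1_0)$. We denote it by $w_\gamma$.

We claim that $w_\gamma$ does not depend on $\gamma$. For $\Re z>\gamma_{m+1}$, set $L_z=e^{-zt}Le^{zt}$ and $\phi(z)=e^{-zt}w_{\Re z}$. Then $L_z\phi(z)=e^{-zt}F$, and so
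\[
L_z\big(\phi(z')-\phi(z)\big)=(e^{-z't}-e^{-zt})F-(L_{z'}-L_z)\phi(z').
\]
The operators $L_z:H^{k+M}(\R;H^1_0)\to H^k(\R;H^{-1})$ depend holomorphically on $z$. By \eqref{apriori}, their inverses are locally bounded with a loss of three derivatives. Thus $\phi$ is locally bounded, and the identity shows that it is locally Lipschitz in a lower norm. Dividing by $z'-z$ then shows that $\phi$ is holomorphic with values in $L^2(\R;H_0^1)$.

Consequently $z\mapsto e^{zt}\phi(z)=w_{\Re z}$ is holomorphic with values in distributions. It does not depend on $\Im z$, so it is constant. By uniqueness, the common value $w$ does not depend on $m$ either.

Finally, let $F=0$ for $t\le t_0$. The constant in \eqref{apriori} does not depend on $\gamma$, so $\|w\|_\gamma=O(e^{-\gamma t_0})$ as $\gamma\to\infty$. This forces $w=0$ for $t\le t_0$.

\section{Proof of Theorem~\ref{thm:wp}}\label{app:B}
We follow Moser's scheme; compare \cite{SR}. Let $\Phi(w)$ be the left-hand side of \eqref{pert} minus $F$. Since $N$ is quadratic,
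\[
\Phi(w+h)=\Phi(w)+\Phi'(w)h+N(h).
\]
Choose $I$ and $R'$ in (S) so that $K$ lies in the interior of the corresponding set of states. The operator $\Phi'(w)$ has the form $L$, with $\Lambda_k\le C_k(1+|w|_{k+2})$. If $n=n(M)$ is large and $\epsilon_0>0$ is small, then Proposition~\ref{prop:lin} applies whenever $|w|_{3n}\le\epsilon_0$. For such $w$, that proposition, (H1), and interpolation give
\begin{gather*}
|\Phi'(w)^{-1}g|_k\le C_k(\|g\|_{k+n}+|w|_{k+n}\|g\|_0),\qquad\|\Phi(w)\|_k\le C_k(|w|_{k+n}+\|F\|_k),\\
\|\Phi'(w)h\|_{2n}\le C|h|_{3n},\qquad\|N(h)\|_{2n}\le C|h|_{3n}^2 .
\end{gather*}
Here the constants may be taken nondecreasing in $T$.

Put $k_0=19n+5$ and $n_0=k_0+n$. Let $\psi\in C_c^\infty(0,1)$ have integral $1$ and vanishing moments of orders $1,\dots,k_0$. Convolution in time with $\lambda\psi(\lambda\,\cdot)$, $\lambda\ge1$, defines an operator $\mathcal S_\lambda$ on $\cU_T$. It satisfies
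\[
|\mathcal S_\lambda h|_{k+l}\le C_l\lambda^l|h|_k,\qquad|h-\mathcal S_\lambda h|_{3n}\le C\lambda^{3n-k_0}|h|_{k_0}.
\]
Starting from $w_0=0$ and $\lambda_0\ge2$, define
\[
h_j=-\Phi'(w_j)^{-1}\Phi(w_j),\qquad w_{j+1}=w_j+\mathcal S_{\lambda_j}h_j,\qquad\lambda_{j+1}=\lambda_j^{3/2}.
\]
Let $r=\lambda_0^{-8n-2}$. We claim that, for large $\lambda_0$,
\begin{equation}\label{ind}
|w_j|_{3n}\le\epsilon_0,\qquad\|\Phi(w_j)\|_{2n}\le\lambda_j^{-8n-2}\qquad\text{for all }j.
\end{equation}
This is clear for $j=0$. Assume it up to the index $j$, and set $D_j(k)=1+\|F\|_{k+n}+|w_j|_{k+2n}$. For $i\le j$ we have $|h_i|_k\le C_kD_i(k)$ and $D_{i+1}(k)\le C_k\lambda_i^{2n}D_i(k)$. Since $\lambda_0\cdots\lambda_{j-1}\le\lambda_j^2$, it follows that
\begin{equation}\label{hj}
|h_j|_k\le C_k'\lambda_j^{4n+1}(1+\|F\|_{k+n}),\qquad|h_j|_n\le C\lambda_j^{-8n-2},
\end{equation}
with constants independent of $j$ and $\lambda_0$. From $\Phi(w_{j+1})=\Phi'(w_j)(\mathcal S_{\lambda_j}-1)h_j+N(\mathcal S_{\lambda_j}h_j)$ we obtain
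\[
\|\Phi(w_{j+1})\|_{2n}\le C\lambda_j^{7n+1-k_0}+C\lambda_j^{4n}\lambda_j^{-16n-4}=2C\lambda_j^{-1}\lambda_{j+1}^{-8n-2}.
\]
Moreover, $|w_{j+1}|_{3n}\le C\sum_i\lambda_i^{-6n-2}$. This proves \eqref{ind} for large $\lambda_0$.

Interpolating in \eqref{hj} gives $|h_j|_k\le C_k\lambda_j^{-2n}(1+\|F\|_{2k+n})$. Hence $w_j$ converges in $\cU_T$ to a solution $w$ with $|w|_{3n}\le\epsilon_0$ and $|w|_k\le C_k(1+\|F\|_{2k+n})$.

As $N$ is quadratic, $\Phi'(w/2)w=F$. Proposition~\ref{prop:lin} therefore gives
\[
|w|_k\le C_ke^{\gamma_kT}\big(\|F\|_{k+n}+|w|_{k+n}\|F\|_0\big).
\]
For backgrounds with constant state, the constants in this inequality do not depend on $T$. The case $k=0$ yields \eqref{uwp}, and the bound for $|w|_{k+n}$ yields the higher estimates.

Let $\tilde w\in\cU_T$ be another solution, and suppose that the last time $t_0$ up to which it agrees with $w$ is less than $T$. We have $\Phi'(\frac12(w+\tilde w))(w-\tilde w)=0$. By continuity, the principal coefficients of this operator stay in a compact subset of $Q^\circ$ until some time after $t_0$. Proposition~\ref{prop:lin} gives $w=\tilde w$ up to that time, a contradiction. \qed

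\end{document}
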